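\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\zeros}{\operatorname{div}}

\begin{document}

\title[Counting algebraic cycles with bounded degree]%
{A short proof of Moriwaki's estimates for the number of algebraic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki showed that the logarithm of the number of effective
$l$-dimensional cycles of degree at most $h$ has order $h^{l+1}$, both over
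a finite field and in Arakelov geometry. We give a short proof of these
theorems. Subvarieties are counted through the equations satisfied by the
coordinates of a generic point. In the arithmetic case, small equations are
found by the box principle modulo an integer.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $\FF_q$, a projective $\FF_q$-scheme $X$ with an ample
line bundle $H$, and an integer $l$ with $0 \leq l \leq \dim X$. Write
$n_k(X,H,l)$ for the number of effective $l$-dimensional cycles $V$ on $X$
whose degree $\deg_H(V) = \deg(H^{\cdot l} \cdot V)$ equals $k$. Our first
aim is a short proof of the following theorem of Moriwaki \cite{Mo}.

\begin{MainTheorem}[Geometric version]
\label{thm:A}
\leavevmode
\begin{enumerate}
\item
Suppose that $H$ is very ample, and put
$C = (l+3)\dim_{\FF_q} H^0(X,H) + 1$. Then
$\log_q n_k(X,H,l) \leq C k^{l+1}$ for every $k \geq 0$.
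\item
For $l < \dim X$, we have
$\displaystyle \limsup_{k\to\infty} \frac{\log_q n_k(X,H,l)}{k^{l+1}} > 0$.
\end{enumerate}
\end{MainTheorem}

In the situation of (1), it follows that Moriwaki's zeta function
$\sum_k n_k(X,H,l) T^{k^{l+1}}$ converges for $\vert T \vert < q^{-C}$.

\medskip
Our second aim is the arithmetic counterpart, also due to Moriwaki. Now $X$
is an integral scheme, flat and projective over $\ZZ$, with an ample
$C^{\infty}$-hermitian $\QQ$-line bundle $\overline{H}$, and again
$0 \leq l \leq \dim X$. Write $\hat{n}_{\leq h}(X,\overline{H},l)$ for the
number of effective $l$-dimensional cycles $V$ such that
\[
\adeg_{\overline{H}}(V) =
\adeg\left(\widehat{c}_1(\overline{H})^{\cdot l} \,\vert\, V\right) \leq h,
\]
and $\hat{n}^{\rm hor}_{\leq h}(X,\overline{H},l)$ for the number of
horizontal ones among them.

\begin{MainTheorem}[Arithmetic version]
\label{thm:B}
\leavevmode
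\begin{enumerate}
\item
For some constant $C$ and every real $h \geq 0$, we have
$\log \hat{n}_{\leq h}(X,\overline{H},l) \leq C h^{l+1}$.
\item
For $0 < l < \dim X$, we have
\[
\liminf_{h\to\infty}
\frac{\log \hat{n}^{\rm hor}_{\leq h}(X,\overline{H},l)}{h^{l+1}} > 0.
\]
For $l = 0$, the same holds with $\hat{n}$ in place of $\hat{n}^{\rm hor}$.
\end{enumerate}
\end{MainTheorem}

The case $l=0$ has to be stated separately, as it is in \cite[\S 5.3]{Mo},
because no closed point is horizontal. The explicit constant in
Theorem~\ref{thm:A} and the $\liminf$ in Theorem~\ref{thm:B} slightly
sharpen the original statements.

\medskip
The only earlier proof of these theorems that we know is Moriwaki's. It moves
cycles birationally from $\PP^n$ to $(\PP^1)^n$, compares degrees on the
graph of this map, and reduces to divisors by an induction in which cycles on
a fiber product are counted in terms of their two push-forwards. Arithmetic
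divisors are then handled by comparing the coefficients of a polynomial with
its Fubini--Study integral.

None of these steps is needed here. We first reduce to counting subvarieties.
A subvariety is determined by the coordinates of a generic point, and each
coordinate is a root of a polynomial over a fixed purely transcendental
field. So it is enough to bound these polynomials. Over $\FF_q$, a comparison
of two Hilbert functions does this. Over $\ZZ$, the box principle gives a
polynomial with small coefficients whose restriction to the subvariety is
divisible by a large integer, and the positivity of the arithmetic degree
forces this restriction to vanish (Proposition~\ref{prop:small:equation}).
From Arakelov geometry we use only the formulas \eqref{eqn:vertical} and
\eqref{eqn:horizontal}, which define the arithmetic degree recursively.

Several ingredients have earlier sources. Projection to hypersurfaces
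underlies \cite{Mo}, and projections are also used in Lehmann's work on the
dimension of Chow varieties \cite{Le}. We follow \cite{Mo} in treating
vertical cycles one prime at a time, and in obtaining the lower bounds from
divisors on an $(l+1)$-dimensional subvariety. Counting points through the
equations of their coordinates is Northcott's argument \cite{No}. Combining
the box principle with an inequality of Liouville type is the classical
method of Thue and Siegel, and reduction of small sections modulo an integer
was used by Yuan \cite{Yu}. Proposition~\ref{prop:small:equation} is an
elementary substitute for estimates of heights of Chow forms
\cite[\S 4.3]{BGS} or of arithmetic Hilbert functions \cite{Ma, YZ}, which we
do not use.

\section{Notations and Conventions}
\renewcommand{\thesubsection}{(\arabic{section}.\arabic{subsection})}

\subsection{}
A {\em subvariety} is an integral closed subscheme. If $s$ is a non-zero
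section of a line bundle on a subvariety, then $\zeros(s)$ is the effective
cycle attached to its zero scheme.

\subsection{}
\label{subsec:forms}
A {\em form} is a homogeneous polynomial. There are
$\binom{m+r}{r} = \prod_{i=1}^r (1 + m/i)$ monomials of degree $m$ in $r+1$
variables. For $m, r \geq 1$, this product shows that
\[
1 + \frac{m^r}{r!} \leq \binom{m+r}{r} \leq (r+1)m^r.
\]

\subsection{}
\label{subsec:coordinates}
Let $K$ be a field and $V \subseteq \PP^n_K$ an $r$-dimensional subvariety.
Its homogeneous coordinate ring $S(V) = K[x_0, \ldots, x_n]$ is a graded
domain of transcendence degree $r+1$ over $K$, and
$\dim_K S(V)_m \sim \deg(V)\, m^r/r!$ as $m \to \infty$. For each $V$ we
choose, once and for all, $r+1$ of the coordinates $x_j$ that are
algebraically independent in $S(V)$. We call them $y = (y_0, \ldots, y_r)$.

\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}

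\section{The geometric case}

This section proves Theorem~\ref{thm:A}. Its four preliminary lemmas will
serve in the arithmetic case as well.

\subsection{Preliminaries}
The first lemma reduces the counting of cycles to that of subvarieties.

\begin{Lemma}
\label{lem:sums}
Let $w$ be a function from a set to the positive integers, and let $Q \geq 1$
satisfy $\# w^{-1}(k) \leq Q^{k^{l+1}}$ for all $k \geq 1$. Then, for every
integer $k \geq 0$, there are at most $(2Q)^{k^{l+1}}$ formal sums
$V_1 + \cdots + V_t$ \textup{(}$t \geq 0$, repetitions allowed\textup{)} with
$\sum_i w(V_i) \leq k$.
\end{Lemma}

\begin{proof}
The sequence of the numbers $k_i = w(V_i)$ is determined by its partial sums,
which form a subset of $\{1, \ldots, k\}$. So there are at most
$2^k \leq 2^{k^{l+1}}$ such sequences. For each of them, the number of choices
of $(V_1, \ldots, V_t)$ is at most $Q^{\sum_i k_i^{l+1}} \leq Q^{k^{l+1}}$.
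\end{proof}

The second lemma reduces the counting of subvarieties to that of forms.

\begin{Lemma}
\label{lem:generic:point}
Let $\mathcal{F} \subset K[T_0, \ldots, T_{r+1}]$ be a finite set of forms of
degree $m \geq 1$. At most $(m \cdot \#\mathcal{F})^{n+1}$ subvarieties
$V \subseteq \PP^n_K$ of dimension $r$ have the following property: for every
$j$, some non-zero $F \in \mathcal{F}$ satisfies $F(y, x_j) = 0$ in $S(V)$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of the rational function field
$K(t_0, \ldots, t_r)$. Let $\Sigma \subset \Omega$ be the set of all roots of
the polynomials $F(t_0, \ldots, t_r, T)$ with $0 \neq F \in \mathcal{F}$, so
that $\#\Sigma \leq m \cdot \#\mathcal{F}$. Given $V$, the assignment
$y_i \mapsto t_i$ extends to a $K$-embedding $S(V) \hookrightarrow \Omega$. If
$V$ has the stated property, this embedding sends $(x_0, \ldots, x_n)$ to a
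point $\xi \in \Sigma^{n+1}$. The ideal of $V$ consists exactly of the
polynomials over $K$ that vanish at $\xi$, so $\xi$ determines $V$.
\end{proof}

The third lemma provides the forms.

\begin{Lemma}
\label{lem:hilbert}
Let $V \subseteq \PP^n_K$ be a subvariety of dimension $r$ and degree $d$.
Fix $j$, and let $R$ be the graded subring $K[y, x_j]$ of $S(V)$.
\begin{enumerate}
\item
There is a non-zero form $f$ of degree at most $d$ with $f(y, x_j) = 0$.
\item
$\dim_K R_m \leq d \binom{m+r}{r}$ for all $m \geq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The kernel of $K[T_0, \ldots, T_{r+1}] \to R$ is a homogeneous prime ideal of
height one. Hence it is generated by a non-zero form $f$, say of degree
$\delta$. The Hilbert function of $R$ is therefore that of
$K[T_0, \ldots, T_{r+1}]/(T_{r+1}^{\delta})$, namely
\[
\dim_K R_m = \sum_{i=0}^{\min\{m,\, \delta - 1\}} \binom{m-i+r}{r}.
\]
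This is at most $\delta\binom{m+r}{r}$, and it is asymptotic to
$\delta\, m^r/r!$. Since $R_m \subseteq S(V)_m$, we get $\delta \leq d$.
\end{proof}

The last lemma is for the lower bounds.

\begin{Lemma}
\label{lem:divisors}
Let $Y$ be an integral projective $K$-scheme of dimension $r \geq 1$ with an
ample line bundle $H$. There are $a \geq 1$ and
$z_0, \ldots, z_r \in H^0(Y, H^{\otimes a})$ such that, for every non-zero
form $F \in K[T_0, \ldots, T_r]$, the section $F(z)$ is non-zero and the cycle
$\zeros(F(z))$ determines $F$ up to a scalar.
\end{Lemma}

\begin{proof}
Graded Noether normalization, which holds over any field, gives sections
$z_0, \ldots, z_r$ of some $H^{\otimes a}$ defining a finite surjective
morphism $\pi : Y \to \PP^r_K$. Then $F(z) = \pi^* F \neq 0$, and
$\pi_* \zeros(F(z)) = \deg(\pi) \zeros(F)$ by the projection formula
\cite[Proposition~2.3(c)]{Fu}.
\end{proof}

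\subsection{Cycles over a finite field}
We count subvarieties first.

\begin{Proposition}
\label{prop:finite:field}
Put $c = (n+1)(l+3)$. For every real $h \geq 0$, there are at most
$q^{c h^{l+1}}$ subvarieties of $\PP^n_{\FF_q}$ of dimension $l$ and degree at
most $h$.
\end{Proposition}

\begin{proof}
Degrees are positive integers, so we may assume that $h$ is one. Let
$\mathcal{F}$ be the set of all forms of degree $h$ in
$\FF_q[T_0, \ldots, T_{l+1}]$. Multiplying the form $f$ of
Lemma~\ref{lem:hilbert}(1) by a power of $T_0$, we see that every subvariety
in question has the property in Lemma~\ref{lem:generic:point}. By
\ref{subsec:forms},
\[
h \cdot \#\mathcal{F} \leq q^{h} q^{(l+2)h^{l+1}} \leq q^{(l+3)h^{l+1}},
\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Embed $X$ in $\PP^n_{\FF_q}$ by $H$, where
$n + 1 = \dim_{\FF_q} H^0(X,H)$. By Proposition~\ref{prop:finite:field}, we
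can apply Lemma~\ref{lem:sums} with $w = \deg_H$ and $Q = q^c$. This gives
$n_k(X,H,l) \leq (2q^c)^{k^{l+1}} \leq q^{(c+1)k^{l+1}}$.

(2) Apply Lemma~\ref{lem:divisors} to a subvariety $Y \subseteq X$ of
dimension $l+1$. The forms of degree $m \geq 1$ in which $T_0^m$ has
coefficient $1$ give distinct effective cycles of degree $k = am\deg_H(Y)$.
For these $k$,
\[
\log_q n_k(X,H,l) \geq \binom{m+l+1}{l+1} - 1 \geq \frac{m^{l+1}}{(l+1)!}.
\qedhere
\]
\end{proof}

\section{Preliminaries for the arithmetic case}

From now on, $X$ and $\overline{H}$ are as in Theorem~\ref{thm:B}, and $\adeg$
stands for $\adeg_{\overline{H}}$. Ampleness is meant as in \cite{Mo}: $H$ is
ample, the form $c_1(\overline{H})$ is positive, and some positive power of
$H$ is generated by global sections of supremum norm less than $1$.

\subsection{The arithmetic degree}
The function $\adeg$ is additive on cycles, and its value on an
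$l$-dimensional subvariety $V$ is given by the following standard recursion
(see \cite[\S 3.2]{BGS} or \cite[Chapter~5]{MoBook}). If $V$ is
{\em vertical}, that is, contained in the fiber over a prime $p$, then
\begin{equation}
\label{eqn:vertical}
\adeg(V) = \deg_H(V) \log p,
\end{equation}
where $\deg_H(V)$ is taken over $\FF_p$. Otherwise $V$ is {\em horizontal}:
it is the closure of its generic fiber $V_{\QQ}$, which has dimension $l-1$.
In this case, for $m \geq 0$ and $0 \neq s \in H^0(V, H^{\otimes m})$,
\begin{equation}
\label{eqn:horizontal}
\adeg(\zeros(s)) = m\, \adeg(V) +
\int_{V(\CC)} \log \Vert s \Vert \; c_1(\overline{H})^{l-1}.
\end{equation}
Here $V$ may be singular, as both sides are unchanged by a generic resolution
of singularities. The measure $c_1(\overline{H})^{l-1}$ on $V(\CC)$ is
positive, with total mass $d(V) = \deg_H(V_{\QQ}) \geq 1$. Hence
\begin{equation}
\label{eqn:basic}
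\adeg(\zeros(s)) \leq m\, \adeg(V) + d(V) \log \Vert s \Vert_{\sup},
\end{equation}
the supremum being taken over $V(\CC)$.

\subsection{Small coordinates and small forms}

\begin{Lemma}
\label{lem:embedding}
Some positive power of $\overline{H}$ is a hermitian line bundle with global
sections $x_0, \ldots, x_n$ that define a closed immersion
$X \hookrightarrow \PP^n_{\ZZ}$ and satisfy
$\Vert x_j \Vert_{\sup} \leq 1/(2\dim X + 2)$.
\end{Lemma}

\begin{proof}
Take sections $u_i$ of one power of $H$ that define a closed immersion, and
finitely many sections $s_j$ of norm less than $1$ that generate another
power. For each $k \geq 1$, the products $u_i s_j^k$ define a closed
immersion, by the Segre embedding. Their norms tend to $0$ as $k \to \infty$.
\end{proof}

Replacing $\overline{H}$ by $\overline{H}^{\otimes a}$ multiplies the degrees
of $l$-dimensional cycles by $a^l$, which does not affect
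Theorem~\ref{thm:B}. So we assume from now on that the $x_j$ are sections of
$H$ itself, and we regard $X$ as a subvariety of $\PP^n_{\ZZ}$.

\begin{Lemma}
\label{lem:positive}
Every subvariety $V$ of $X$ satisfies $\adeg(V) \geq \log 2$. If $V$ is
horizontal, then $\adeg(V) \geq d(V)$.
\end{Lemma}

\begin{proof}
We use induction on $\dim V$. The vertical case, which includes $\dim V = 0$,
is clear from \eqref{eqn:vertical}. If $V$ is horizontal, choose $x_j$ not
vanishing identically on $V$. As $\Vert x_j \Vert_{\sup} \leq 1/4$, the
induction hypothesis and \eqref{eqn:basic} give
\[
0 \leq \adeg(\zeros(x_j\vert_V)) \leq \adeg(V) - d(V)\log 4.
\qedhere
\]
\end{proof}

Let $\mathcal{F}_m$ be the set of forms of degree $m$ in
$\ZZ[T_0, \ldots, T_l]$ whose coefficients have absolute value at most $2^m$.
Such a form has at most $(l+1)^m$ terms. Thus, for sections $z_0, \ldots, z_l$
of a hermitian line bundle,
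\begin{equation}
\label{eqn:norm}
\Vert F(z) \Vert_{\sup} \leq
\Bigl( (2l+2) \max_i \Vert z_i \Vert_{\sup} \Bigr)^m
\qquad (F \in \mathcal{F}_m).
\end{equation}

\section{The arithmetic case}

\subsection{Upper estimate}
The following proposition is the arithmetic analogue of
Lemma~\ref{lem:hilbert}(1), and it is the main step of the paper. We use the
notation of \ref{subsec:coordinates} for $V_{\QQ} \subseteq \PP^n_{\QQ}$, so
that $y = (y_0, \ldots, y_{l-1})$.

\begin{Proposition}
\label{prop:small:equation}
Let $h$ be a positive integer and $V$ a horizontal $l$-dimensional subvariety
of $X$ with $\adeg(V) \leq h$. Put $m = 3lh$. Then, for every $j$, some
non-zero $F \in \mathcal{F}_m$ satisfies $F(y, x_j) = 0$ in $S(V_{\QQ})$.
\end{Proposition}

\begin{proof}
Put $d = d(V)$ and $b = \binom{m+l-1}{l-1}$. Let $M \subset S(V_{\QQ})_m$ be
the $\ZZ$-span of the monomials of degree $m$ in $y$ and $x_j$. By
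Lemma~\ref{lem:hilbert}(2), $M$ is free of rank at most $db$. Its non-zero
elements are non-zero sections of $H^{\otimes m}$ on $V$.

By Lemma~\ref{lem:positive} we have $mh/d \geq 1$, so the integer
$N = \lfloor \exp(mh/d) \rfloor + 1$ satisfies
\[
mh < d \log N \leq 2mh.
\]
In particular, $\#(M/NM) \leq N^{db} \leq \exp(2mhb)$.

On the other hand, there are
$\binom{m+l}{l} = \frac{m+l}{l}\, b > 3hb$ monomials of degree $m$ in
$T_0, \ldots, T_l$. So the number of forms $G$ of degree $m$ with all
coefficients in $\{1, \ldots, 2^m\}$ exceeds $8^{mhb} > \exp(2mhb)$. For two of
these forms, the classes of $G(y, x_j)$ in $M/NM$ coincide. Their difference
is a non-zero $F \in \mathcal{F}_m$ with
\[
F(y, x_j) = N s \quad\text{for some } s \in M.
\]
By \eqref{eqn:norm} and Lemma~\ref{lem:embedding}, we have
$\Vert s \Vert_{\sup} \leq 1/N$. If $s$ were non-zero,
Lemma~\ref{lem:positive} and \eqref{eqn:basic} would give
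\[
0 \leq \adeg(\zeros(s)) \leq mh - d \log N < 0.
\]
Hence $s = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(1)}]
For a positive integer $h$, let us count the $l$-dimensional subvarieties $V$
of $X$ with $\adeg(V) \leq h$.

Horizontal ones occur only if $l \geq 1$, and they are determined by their
generic fibers. By Proposition~\ref{prop:small:equation},
Lemma~\ref{lem:generic:point} and \ref{subsec:forms}, their number is at most
\[
(m \cdot \#\mathcal{F}_m)^{n+1} \leq
\left( m\, (2^{m+1}+1)^{(l+1)m^l} \right)^{n+1},
\qquad m = 3lh.
\]
By \eqref{eqn:vertical}, a vertical one lies over a prime $p \leq \exp(h)$ and
has degree at most $h/\log p$ in $\PP^n_{\FF_p}$. Since $\log p > 1/2$,
Proposition~\ref{prop:finite:field} bounds their number by
\[
\sum_{p \leq \exp(h)} p^{\,c\,(h/\log p)^{l+1}} \leq
\exp\left( h + 2^l c\, h^{l+1} \right).
\]
So there is a constant $Q \geq 1$ such that, for every positive integer $h$,
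the total is at most $Q^{h^{l+1}}$.

Now apply Lemma~\ref{lem:sums} with $w(V) = \lceil \adeg(V) \rceil$. By
Lemma~\ref{lem:positive} we have $\adeg(V) > 1/2$, and so
$w(V) \leq 2\,\adeg(V)$. Therefore, for every real $h \geq 0$,
\[
\log \hat{n}_{\leq h}(X, \overline{H}, l) \leq
\lfloor 2h \rfloor^{l+1} \log(2Q) \leq 2^{l+1}\log(2Q)\, h^{l+1}.
\qedhere
\]
\end{proof}

\subsection{Lower bound}
The same sets $\mathcal{F}_m$ supply enough cycles for the opposite estimate.

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(2)}]
Let $Y \subseteq X$ be the closure of an $l$-dimensional subvariety of
$X_{\QQ}$, so that $\dim Y = l+1$.

First let $l = 0$. By \eqref{eqn:horizontal} with $m = 0$, the divisor of a
positive integer $N$ on $Y$ has arithmetic degree $d(Y)\log N$. These divisors
are therefore distinct, and
$\hat{n}_{\leq h}(X, \overline{H}, 0) \geq \lfloor \exp(h/d(Y)) \rfloor$.

Next let $l \geq 1$, and take $z_0, \ldots, z_l$ as in
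Lemma~\ref{lem:divisors} for $Y_{\QQ}$. After multiplication by a common
positive integer, they are sections of $H^{\otimes a}$ on $Y$. By
\eqref{eqn:basic} and \eqref{eqn:norm}, there is a constant $B > 0$ such that
\[
\adeg(\zeros(F(z))) \leq Bm
\qquad (m \geq 1,\ 0 \neq F \in \mathcal{F}_m).
\]
Let $D_F$ be the horizontal part of $\zeros(F(z))$. By
Lemma~\ref{lem:positive}, $\adeg(D_F) \leq Bm$ as well. By
Lemma~\ref{lem:divisors}, the generic fiber of $D_F$ determines $F$ up to a
scalar. So the forms $F \in \mathcal{F}_m$ in which $T_0^m$ has coefficient
$1$ give distinct cycles $D_F$, and
\[
\log_2 \hat{n}^{\rm hor}_{\leq Bm}(X, \overline{H}, l) \geq
m\left( \binom{m+l}{l} - 1 \right) \geq \frac{m^{l+1}}{l!}.
\]
Taking $m = \lfloor h/B \rfloor$ completes the proof.
\end{proof}

\end{document}
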